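# What is definite? A classification for Feferman's semi-intuitionistic set theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feferman called a statement *definite* if excluded middle for it is provable in a semi-intuitionistic set theory. Rathjen proved that the continuum hypothesis is not definite, even if the reals form a set. We determine exactly which sentences are. They are the sentences about $L_\beta(\mathbb R)$, for $\beta$ a provable ordinal below the Bachmann–Howard ordinal. If the ordinals are also taken to be a definite totality, they are the sentences about $L(\mathbb R)$. We then allow arbitrary classical axioms. Definiteness of the reals subsumes definiteness of the ordinals if and only if every set has a sharp. Under stronger forcing-invariant large cardinal axioms, every definite sentence is generically absolute. Finally, the provably definite totalities are exactly the classes that are provably sets.

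## 1. Introduction

Feferman's theory SCS [F1] is intuitionistic Kripke–Platek set theory, with Infinity and full $\in$-induction, together with:

- excluded middle for $\Delta_0$ formulas;
- Markov's principle MP: $\neg\neg\exists x\,\theta\to\exists x\,\theta$, for $\theta\in\Delta_0$;
- the scheme $\mathrm{AC_{Set}}$, for all $\psi$: if $\forall x\in u\,\exists y\,\psi(x,y)$, then some function $f$ with domain $u$ satisfies $\forall x\forall y\,(\langle x,y\rangle\in f\to\psi(x,y))$.

Let $T$ be SCS + "$\mathbb R$ is a set". A formula $\varphi$ is **definite in** a theory $S$ if $S\vdash\forall\vec x\,(\varphi\vee\neg\varphi)$. That a class $C$ is a **definite totality** is expressed by the scheme
$$\mathrm{BOS}(C):\qquad \forall x\in C\,(\varphi\vee\neg\varphi)\ \to\ (\forall x\in C\,\varphi)\vee(\exists x\in C\,\neg\varphi).$$
SCS proves this scheme for sets [R1, §2]. We write $\mathsf O$ for $\mathrm{BOS}(\mathrm{Ord})$.

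### Previous results

Feferman [F2] proposed these theories as a way to separate what is definite from what is not. Rathjen [R1] proved his conjecture that CH is not definite in $T$. The strongest general result I know is Rathjen's proof [R2] of Feferman's second conjecture, which relates definite formulas to provably $\Delta_1$ formulas and yields many further indefinite statements.

The $\Delta_1$ criterion leaves open what the definite statements are about. Its witnesses range over the whole universe, and they may be choice functions that do not belong to $L(\mathbb R)$. The criterion also fails once $\mathsf O$ is added.

### New results

For $k\ge0$, let $T_k$ be SCS with a constant $D$ and the axiom $D=V_{\omega+k}$. Thus $T_0$ and $T_1$ are definitional extensions of SCS and $T$, and we identify them with these theories.

**Convention.** The variable $A$ ranges over subsets of $D$ if $k\ge1$, and over all sets if $k=0$. We put $a=\langle A,D\rangle$. The hierarchy $L_\alpha(a)$ starts from $L_0(a)=\mathrm{tc}\{a\}$. For sentences we take $A=\emptyset$.

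A **KP-operation** is a $\Sigma_1$-definable map from ordinals to ordinals that is provably total in KP. A **KP-ordinal** is an ordinal given by a $\Sigma_1$ definition for which KP proves existence and uniqueness. The supremum of the KP-ordinals is the Bachmann–Howard ordinal [J, CR].

**Theorem A.** *A formula $\varphi(A)$ is definite in $T_k$ if and only if there are a KP-operation $\beta$ and a formula $\theta$ such that*
$$T_k\vdash\forall A\,\bigl(\varphi(A)\leftrightarrow L_{\beta(\operatorname{rank}a)}(a)\models\theta(a)\bigr).$$
*For $A\subseteq D$ the level is a fixed KP-ordinal, independent of $A$. No single KP-ordinal suffices for all definite sentences.*

In particular, sets of reals definite in SCS are Borel. A sentence definite in $T$ has the same truth value in any two transitive models of ZFC with the same reals. Projective determinacy, which is a sentence about $L_\omega(V_{\omega+1})$, is definite in $T$. In contrast:

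**Corollary.** *If $\mathrm{ZFC}+\mathrm{AD}^{L(\mathbb R)}$ is consistent, then no sentence ZFC-equivalent to $\mathrm{AD}^{L(\mathbb R)}$ is definite in $T$.*

For a classical theory $Z\supseteq\mathrm{ZFC}$ in the language of set theory, let $T_k[Z]$ be $T_k$ plus the Gödel–Gentzen negative translations of the axioms of $Z$. Let $\mathrm{Def}_Z(S)$ be the set of formulas that are $Z$-provably equivalent to a formula definite in $S$.

**Theorem B.** *A formula $\varphi(A)$ belongs to $\mathrm{Def}_{\mathrm{ZFC}}(T_k+\mathsf O)$ if and only if, for some $\theta$,*
$$\mathrm{ZFC}\vdash\forall A\,\bigl(\varphi(A)\leftrightarrow L(a)\models\theta(a)\bigr).$$
*The same holds for $T_k[\mathrm{ZFC}]+\mathsf O$.*

For sentences, the two theorems give the following picture, where $\beta$ ranges over KP-ordinals.

| Taken as definite | The definite sentences are those about |
|---|---|
| $\mathbb N$ | $L_\beta$ |
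| $\mathbb R$ | $L_\beta(\mathbb R)$ |
| $\mathrm{Ord}$ | $L$ |
| $\mathrm{Ord}$ and $\mathbb R$ | $L(\mathbb R)$ |

**Theorem C.** *Let $Z\supseteq\mathrm{ZFC}$.*

1. *$\mathrm{Def}_Z(\mathrm{SCS}+\mathsf O)\subseteq\mathrm{Def}_Z(T[Z])$ if and only if $Z$ proves that every set of ordinals has a sharp.*
2. *If $Z$ proves that there is a proper class of measurable cardinals, then $\mathrm{Def}_Z(T[Z]+\mathsf O)=\mathrm{Def}_Z(T[Z])$.*
3. *Suppose $Z$ proves that there is a proper class of measurable Woodin cardinals, and that each axiom of $Z$ holds in all set-generic extensions. Then, provably in $Z$, each sentence definite in $T[Z]+\mathsf O$ is invariant under set forcing, and each definite set of reals is universally Baire.*

Part 3 extends Rathjen's theorem from CH to every sentence that forcing can change. It holds even with large cardinals and a definite totality of ordinals.

**Theorem D.** *Let $S$ be $T_k$ or $T_k[Z]$, and let $C$ be a class defined without parameters. Then $S$ proves $\mathrm{BOS}(C)$ if and only if $S$ proves that $C$ is a set.*

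Section 2 develops a realizability with many-valued application, which needs no global choice. It builds on Tharp's realizability [Th] and on Rathjen's use of inhabited collections of witnesses [R3]. Proposition 4(ii) is the form of Rathjen's $\Delta_1$ criterion that we need. Section 3 removes choice from $\Delta_1$ definitions. Outside results are stated where they are used.

## 2. Relational realizability

The language may contain finitely many extra constants and relation symbols, and all schemes apply to the whole language. KP includes Infinity and full $\in$-induction. AC says that every set of nonempty sets has a choice function. Already in intuitionistic KP, each $\Sigma$ formula is equivalent to a $\Sigma_1$ formula, and we identify the two.

Call a formula **almost negative** if $\vee$ and $\exists$ are applied in it only to $\Delta_0$ formulas. Apart from $\in$-induction and $\mathrm{AC_{Set}}$, all axioms of SCS and of KP + AC can be written in this form. So can $D=V_{\omega+k}$, which is $\Pi_1$: for $k\geq 1$ it says that $\bigcup D=V_{\omega+k-1}$ and $\forall x\,(x\in D\leftrightarrow x\subseteq\bigcup D)$.

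For a set $\Gamma$ of almost negative sentences, put
$$S_\Gamma=\mathrm{SCS}+\Gamma,\qquad K_\Gamma=\mathrm{KP}+\mathrm{AC}+\Gamma,$$
the latter with classical logic. Both $T_k$ and $T_k[Z]$ have the form $S_\Gamma$. Their classical partners are $K_k=\mathrm{KP}+\mathrm{AC}+(D=V_{\omega+k})$ and $Z+(D=V_{\omega+k})$.

**Lemma 1.** *Every almost negative theorem of $K_\Gamma$ is a theorem of $S_\Gamma$.*

*Proof.* By $\Delta_0$ excluded middle and MP, each almost negative formula is equivalent in SCS to its negative translation. The translation of an instance of $\in$-induction is another instance. So $S_\Gamma$ proves the translation of every theorem of $K_\Gamma$. ∎

### The interpretation

Fix a universal $\Sigma_1$ relation, written $b\in e\cdot x$ [Ba, Ch. V]. Thus $e\cdot x$ is a class, possibly empty or proper. For every $\Sigma$ class $X(x)$ with parameters there is a code $\Lambda x.X(x)$, consisting of a Gödel number and the parameters, such that
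$$(\Lambda x.X(x))\cdot x=X(x).$$
By Lemma 1 this also holds in SCS. For classes, put $X\cdot Y=\bigcup\{e\cdot y:e\in X,\ y\in Y\}$. We write $X\cdot y$ for $X\cdot\{y\}$ and $\Lambda x\Lambda y.X$ for $\Lambda x.\{\Lambda y.X\}$. The coordinates of a pair $e$ are $e_0,e_1$; both are $0$ if $e$ is not a pair.

The interpretation depends on a transitive class $W$ and a side condition $\varphi^\circ$. We use three modes.

- **Mode I.** Argue in $K_\Gamma$, with $W=V$ and $\varphi^\circ=\top$.
- **Mode II.** Argue in $S_\Gamma$, with $W=V$ and $\varphi^\circ=\varphi$.
- **Mode III.** The only extra symbol in $\Gamma$ is $D$. Argue in ZFC with a predicate for an inner model $W$ of ZFC, where $D\in W$ and both $V$ and $W$ satisfy $\Gamma$. Put $\varphi^\circ=\varphi\wedge\varphi^W$. Application and $\Sigma$ classes are computed in $W$, which may be expanded by finitely many relations definable in $W$.

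Realizers and parameters come from $W$. For a class $X$, the notation $X\mathrel{\mathbf r}\varphi$ means that **$X$ is inhabited and all its members realize $\varphi$**. For a single realizer $e$, define:

$$\begin{aligned}
e\mathrel{\mathbf r}\theta&\iff\theta\qquad(\theta\text{ atomic or }\bot),\\
e\mathrel{\mathbf r}\varphi\wedge\psi&\iff e_0\mathrel{\mathbf r}\varphi\ \wedge\ e_1\mathrel{\mathbf r}\psi,\\
e\mathrel{\mathbf r}\varphi\vee\psi&\iff(e_0=0\wedge e_1\mathrel{\mathbf r}\varphi)\vee(e_0=1\wedge e_1\mathrel{\mathbf r}\psi),\\
e\mathrel{\mathbf r}\exists x\,\varphi(x)&\iff e_1\mathrel{\mathbf r}\varphi(e_0),\\
e\mathrel{\mathbf r}\forall x\,\varphi(x)&\iff(\forall x\,\varphi)^\circ\wedge\forall x\in W\ (e\cdot x\mathrel{\mathbf r}\varphi(x)),\\
e\mathrel{\mathbf r}\varphi\to\psi&\iff(\varphi\to\psi)^\circ\wedge\forall d\in W\,(d\mathrel{\mathbf r}\varphi\to e\cdot d\mathrel{\mathbf r}\psi).
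\end{aligned}$$

By induction, $e\mathrel{\mathbf r}\varphi$ implies $\varphi^\circ$. The side condition is also preserved by deductions in $S_\Gamma$, and in Mode III by deductions in $S_\Gamma+\mathsf O$. So it holds automatically for any formula deducible from realized formulas.

**Lemma 2.** *For each almost negative $\gamma$ there is a $\Sigma$ class $[\gamma]$, depending on the free variables of $\gamma$, with the following properties. If $\gamma$ has a realizer, then $\gamma$ holds. If $\gamma$ holds, then $[\gamma]\mathrel{\mathbf r}\gamma$. In Mode III, "holds" means "holds in both $V$ and $W$".*

*Proof.* Put $[\theta]=\{0\}$ for atomic $\theta$ and for $\bot$. Put
$$[\gamma\wedge\delta]=[\gamma]\times[\delta],\qquad[\gamma\to\delta]=\{\Lambda d.[\delta]\},\qquad[\forall x\,\gamma]=\{\Lambda x.[\gamma(x)]\},$$
$$[\theta_0\vee\theta_1]=\{\langle i,c\rangle:i<2,\ \theta_i,\ c\in[\theta_i]\},\qquad[\exists x\,\theta]=\{\langle x,c\rangle:\theta(x),\ c\in[\theta(x)]\}.$$
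The last two classes are $\Sigma$ because the formulas $\theta,\theta_i$ are $\Delta_0$. Both properties follow by simultaneous induction. ∎

**Lemma 3 (Soundness).** *If $S_\Gamma\vdash\varphi(\vec x)$, then in each mode there is a $\Sigma$ class $X(\vec x)$ such that, provably, $X(\vec x)\mathrel{\mathbf r}\varphi(\vec x)$ for all $\vec x\in W$. In Mode III the same holds for $S_\Gamma+\mathsf O$.*

*Proof.* We use induction on natural deductions, allowing $X$ to depend on realizers of the open assumptions.

*Logic.* An assumption with realizer $d$ receives $\{d\}$. The conjunction rules use products and projections. The introduction rules for $\vee$ and $\exists$ use $\{i\}\times X$ and $\{t\}\times X$. Their elimination rules take the union, over all $b$ in the class for the major premise, of the class for the appropriate minor premise evaluated at the data in $b$. The introduction rules for $\to$ and $\forall$ use $\Lambda$, and their elimination rules use application. Reflexivity and ex falso receive $\{0\}$, and substitution of equals leaves $X$ unchanged. All these classes are $\Sigma$, and none of the steps selects a member of a class.

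*Almost negative axioms.* These are covered by Lemma 2.

*Choice.* Suppose $e\mathrel{\mathbf r}\forall x\,(x\in u\to\exists y\,\psi)$. For $x\in u$, the $\Sigma$ class $Y_x=(e\cdot x)\cdot0$ realizes $\exists y\,\psi(x,y)$. Consider the class of functions $g$ on $u$ such that $g(x)\in Y_x$ for all $x\in u$. It is $\Sigma$, and it is inhabited by $\Sigma$-collection and AC in $W$.

For each such $g$, put $f_g(x)=g(x)_0$. Then $\Lambda x\Lambda y\Lambda d.\{g(x)_1\}$ realizes $\forall x\forall y\,(\langle x,y\rangle\in f_g\to\psi)$. The side conditions hold because $\psi(x,f_g(x))^\circ$ holds for every $x\in u$. Lemma 2 supplies realizers for "$f_g$ is a function on $u$". The class of all tuples obtained in this way realizes the conclusion. Now abstract over $e$.

*Induction.* Suppose $e\mathrel{\mathbf r}\forall x\,(\forall y\,(y\in x\to\varphi(y))\to\varphi(x))$. Put
$$w=\Lambda z.\ (e\cdot z_1)\cdot\bigl(\Lambda y\Lambda d.\ z_0\cdot\langle z_0,y\rangle\bigr),\qquad H(x)=w\cdot\langle w,x\rangle.$$
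Then $H(x)=(e\cdot x)\cdot h$ for a code $h$ with $(h\cdot y)\cdot d=H(y)$. If $H(y)\mathrel{\mathbf r}\varphi(y)$ for all $y\in x$, then $h$ realizes $\forall y\,(y\in x\to\varphi(y))$; the side conditions hold since $W$ is transitive. Hence $H(x)\mathrel{\mathbf r}\varphi(x)$. By $\in$-induction in the ambient theory this holds for all $x\in W$. So $\Lambda x.H(x)$ realizes $\forall x\,\varphi$.

*The scheme $\mathsf O$, in Mode III.* Suppose $e$ realizes $\forall\alpha\,(\mathrm{Ord}(\alpha)\to\varphi(\alpha,\vec p)\vee\neg\varphi(\alpha,\vec p))$. For each ordinal $\alpha$, the class $Y_\alpha=(e\cdot\alpha)\cdot[\mathrm{Ord}(\alpha)]$ realizes the disjunction. Consider the condition
$$\forall\alpha\ \exists b\in Y_\alpha\ (b_0=0).\tag{1}$$
Realized formulas are true in $W$, so (1) is equivalent to $(\forall\alpha\,\varphi(\alpha,\vec p))^W$. We include this relation of $\vec p$ in the expansion of $W$. A derivation needs only finitely many such relations, and their definitions do not mention application.

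If (1) holds, then $\varphi(\alpha,\vec p)^\circ$ holds for every $\alpha$. Since $V$ and $W$ have the same ordinals, $(\forall\alpha\,\varphi)^\circ$ holds. So the conclusion is realized by
$$\bigl\langle0,\ \Lambda\alpha\Lambda d.\{b_1:b\in Y_\alpha,\ b_0=0\}\bigr\rangle.$$
If (1) fails, the conclusion is realized by the class of all $\langle1,\langle\alpha,\langle c,b_1\rangle\rangle\rangle$ with $\alpha$ an ordinal, $c\in[\mathrm{Ord}(\alpha)]$, $b\in Y_\alpha$ and $b_0=1$. Take the union of this class with the first realizer, the latter included on condition that (1) holds. This is the required $\Sigma$ class. ∎

**Remark.** The extra relations serve only to express (1) by a $\Sigma$ formula. They are unnecessary if the $\Sigma$ formulas of $W$ are already closed under $\forall\alpha\in\mathrm{Ord}$.

**Proposition 4.**

*(i) $S_\Gamma$ and $K_\Gamma$ have the same almost negative theorems.*

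*(ii) $\varphi$ is definite in $S_\Gamma$ if and only if there are $\Sigma_1$ formulas $\sigma,\tau$ with $S_\Gamma\vdash\varphi\leftrightarrow\sigma$ and $K_\Gamma\vdash\sigma\leftrightarrow\neg\tau$.*

*(iii) If $\varphi$ is definite in $S_\Gamma+\mathsf O$, then $\varphi$ is absolute between any $W$ and $V$ as in Mode III.*

*Proof.* (i) One direction is Lemma 1. The other follows from Lemmas 3 and 2 in Mode I.

(ii) Let $X$ realize $\varphi\vee\neg\varphi$ in Mode II. Let $\sigma$ say $\exists b\in X\,(b_0=0)$, and let $\tau$ say $\exists b\in X\,(b_0=1)$. Then $S_\Gamma$ proves $\sigma\vee\tau$, $\sigma\to\varphi$ and $\tau\to\neg\varphi$. So it proves $\varphi\leftrightarrow\sigma$ and $\sigma\leftrightarrow\neg\tau$, and (i) transfers the latter to $K_\Gamma$. Conversely, Lemma 1 transfers the $\Sigma$ formula $\sigma\vee\tau$ and the formula $\neg(\sigma\wedge\tau)$ to $S_\Gamma$.

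(iii) A realizer of $\varphi\vee\neg\varphi$ in Mode III yields $\varphi^\circ$ or $(\neg\varphi)^\circ$. ∎

## 3. Eliminating choice

We use three standard facts about KP. For the first two, see [Ba, Ch. II] and [Ma].

**Constructibility.** For every set $s$, the class $L(s)$ is an inner model of KP, and its hierarchy is $\Sigma$-definable and absolute. Each $L_\alpha(s)$ is a surjective image of a set of finite sequences from $\mathrm{tc}\{s\}\cup\alpha\cup\omega$.

**Set forcing.** The forcing relation for a $\Delta_0$ formula is $\Delta_1$ and absolute. Let $W$ be a countable model of KP, possibly ill-founded, and let $G$ be a filter on a poset of $W$ meeting all definable dense classes. Then $W[G]$ is an end extension of $W$ with the same ordinals, it satisfies KP, and the forcing theorem holds. (Collection follows from $\Sigma$-collection applied to the forcing relation, and $\in$-induction from induction on names.) Evaluation of names is a $\Sigma$ operation in $W[G]$. So every set in $W[G]$ is there an image of a subset of a set in $W$.

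**Well-orderings.** A well-ordering is a linear order in which every nonempty subset has a least element. It need not be isomorphic to an ordinal. The well-orderable sets are closed under subsets, finite unions, surjective images and $X\mapsto X^{<\omega}$.

These facts give:

$(*)$ If $\mathrm{tc}\{s\}$ is well-orderable in an extension of $L(s)$ by finitely many set forcings, then every set is well-orderable there. In particular AC holds there.

### The poset

If $k=0$, let $\mathbb P_a=\mathrm{Col}(\omega,\mathrm{tc}\{a\})$.

If $k\ge1$, let $E=\bigcup D$, so that $D=\mathcal P(E)$. A condition in $\mathbb P_a$ is a well-ordering whose field is the range of a partial function from $E$ to $D$. Conditions are ordered by end extension.

There is a definable injection $E\times E\to E$: take ordinary pairing on $V_\omega$ and lift it through the power sets by disjoint unions. With it, members of $D$ code all relations on $E$ and all partial functions from $E$ to $D$. So every condition has a code in $D$, and being a code is expressed by quantifying over $D$. Hence $\mathbb P_a$ is a set, obtained from $a$ by an absolute $\Sigma$ operation.

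Let $\mathrm{Hyp}(a)$ be the following $\Pi_1$ statement of the pure language of set theory:

> $a=\langle A,D\rangle$ with $D=V_{\omega+k}$; and if $k\ge1$, then $A\subseteq D$ and every $E$-indexed family of dense open subsets of $\mathbb P_a$ has dense intersection.

Being $\Pi_1$, it passes to inner models containing $a$.

**Lemma 5.**

*(i) $K_k\vdash\forall A\ \mathrm{Hyp}(a)$.*

*(ii) If $W\models\mathrm{KP}+\mathrm{Hyp}(a)$ and $G\subseteq\mathbb P_a$ is generic, then in $W[G]$ we have $D=V_{\omega+k}$, and $\mathrm{tc}\{a\}$ is well-orderable. Consequently $L(a)^W[G]\models K_k$.*

*Proof.* The case $k=0$ is immediate from $(*)$. Let $k\ge1$.

(i) From a choice function on $D\setminus\{\emptyset\}$, Zermelo's argument gives a well-ordering $\prec$ of $E$. All its quantifiers are bounded, since $\mathcal P(E\times E)$ is a set.

Choose a code for each condition. It follows that the partial functions from $E$ to $\mathbb P_a$ form a set. It also follows that the union of a chain of conditions indexed by a subset of $E$ is a condition.

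Given dense open sets $U_e$ for $e\in E$, choose $c(p,e)\in U_e$ extending $p$, for all $p$ and $e$. Given $p$, define
$$p_e=c\Bigl(p\cup\bigcup_{e'\prec e}p_{e'},\ e\Bigr).$$
The partial solutions of this recursion range over a set, so only $\Delta_0$ induction along $\prec$ is needed. The union of the $p_e$ extends $p$ and lies in every $U_e$.

(ii) By Hyp, no subset of $E$ is added, so $D$ remains $V_{\omega+k}$. By density, $\bigcup G$ linearly orders $D$. A nonempty $Y\subseteq D$ in $W[G]$ meets the field of some $p\in G$. That field is an image of a subset of $E$, so its intersection with $Y$ lies in $W$ and has a $p$-least element. This element is least in $Y$. Finally, $\mathrm{tc}\{a\}\setminus D$ is finite. For the last assertion, apply this to $L(a)^W$ and use $(*)$. ∎

The next lemma is the main step. We cannot simply pass to $M[G]$, because $M$ need not satisfy the well-ordering theorem and we do not know that $M[G]$ satisfies AC.

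**Lemma 6 (Transfer).** *Suppose $K_k\vdash\sigma(x)\leftrightarrow\neg\tau(x)$, where $\sigma,\tau$ are $\Sigma_1$. Let $M\models K_k$ be countable, let $a=\langle A,D\rangle\in M$, and let $G\subseteq\mathbb P_a$ be generic over $M$. Then for $x\in L(a)^M$,*
$$M\models\sigma(x)\iff L(a)^M[G]\models\sigma(x).$$

*Proof.* Both models satisfy $K_k$. By symmetry it suffices to refute the assumption that $M\models\tau(x)$ and $L(a)^M[G]\models\sigma(x)$. Write $\tau(x)$ as $\exists w\,\tau_0(x,w)$, and work in $M$.

Take $t=L_\gamma(a)$ with $\gamma\ge\omega$ and $x\in t$. Take a witness $w$ and a transitive set $u\supseteq t\cup\{w\}$. By AC there are finitely many Skolem functions on $u$ for the subformulas of $\tau_0$ and of Extensionality. Close $t\cup\{w\}$ under them and take the transitive collapse $\bar u$ of the result.

The collapse fixes $t$ pointwise, so it fixes $x$ and $D$. Hence $\bar u$ contains a witness to $\tau(x)$. Evaluation of Skolem terms, followed by the collapse, is a surjection $s$ from a subset of $t^{<\omega}$ onto $\bar u$.

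Let $W=L(s)^M$. It contains $a$ and the collapsed witness, and it satisfies $\mathrm{KP}+\mathrm{Hyp}(a)$. By Lemma 5, in $W[G]$ we have $D=V_{\omega+k}$, and $\mathrm{tc}\{a\}$ is well-orderable. Hence so are $t$, $t^{<\omega}$ and $\bar u$. Every element of $\mathrm{tc}(s)$ is built from elements of $\bar u$ by finitely many formations of finite sets, so $\mathrm{tc}\{s\}$ is well-orderable too. By $(*)$, $W[G]\models K_k$.

But $W[G]$ satisfies $\tau(x)$. It also satisfies $\sigma(x)$, since it end-extends $L(a)^M[G]$. This is a contradiction. ∎

## 4. The classification theorems

We use the relativized ordinal analysis of Cook and Rathjen [CR, §§5–6; its formalization is in the proof of Theorem 7.1].

**Bounding theorem.** *If $\mathrm{KP}\vdash\forall a\,\exists z\,\eta(a,z)$ with $\eta\in\Delta_0$, then for some KP-operation $\beta$,*
$$\mathrm{KP}\vdash\forall a\ \exists z\in L_{\beta(\operatorname{rank}a)}(a)\ \eta(a,z).$$

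### Proof of Theorem A

The formula "$L_{\beta(\operatorname{rank}a)}(a)\models\theta(a)$" is provably $\Delta_1$ in KP. So it is definite by Proposition 4(ii).

Conversely, let $\varphi(A)$ be definite. If $k\ge1$, conjoin $A\subseteq D$, so that it is definite for all arguments. Take $\sigma,\tau$ from Proposition 4(ii), and write $\sigma(x)$ as $\exists w\,\sigma_0(x,w)$. Define the $\Sigma_1$ formula
$$\sigma^*(a):\qquad\text{for some }p\in\mathbb P_a\text{ and some name }\dot w\in L(a),\quad p\Vdash\sigma_0(\check A,\dot w).$$
Here $A$ and $D$ are read off from $a$. Define $\tau^*(a)$ in the same way.

In a countable model of $\mathrm{KP}+\mathrm{Hyp}(a)$, any $\mathbb P_a$-generic extension of $L(a)$ satisfies $K_k$, and hence $\sigma(A)\vee\tau(A)$. By the forcing theorem and the completeness theorem,
$$\mathrm{KP}\vdash\forall a\,\bigl(\neg\mathrm{Hyp}(a)\vee\sigma^*(a)\vee\tau^*(a)\bigr).\tag{2}$$
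Every condition belongs to some generic filter, so Lemma 6 and completeness give
$$K_k\vdash\forall A\,\bigl((\sigma(A)\leftrightarrow\sigma^*(a))\wedge(\tau(A)\leftrightarrow\tau^*(a))\bigr).\tag{3}$$

Write the three disjuncts of (2) as $\exists z\,\eta_i(a,z)$ for $i=1,2,3$, with $\eta_i\in\Delta_0$. Apply the bounding theorem to $\eta_1\vee\eta_2\vee\eta_3$ to obtain $\beta$. In $K_k$, the first disjunct is false by Lemma 5, and the other two exclude each other by (3). Therefore
$$K_k\vdash\forall A\,\bigl(\sigma(A)\leftrightarrow L_{\beta(\operatorname{rank}a)}(a)\models\exists z\,\eta_2(a,z)\bigr).$$
This sentence is almost negative, so $T_k$ proves it. Since $T_k\vdash\varphi\leftrightarrow\sigma$, we have the required equivalence. For $A\subseteq D$ the rank of $a$ is $\omega+k+2$, so the level is a KP-ordinal.

For the last assertion, fix a KP-ordinal $\beta$, take $A=\emptyset$, and abbreviate "$L_\beta(a)\models\theta(a)$" by $\theta^\beta$. The diagonal lemma gives a sentence $\lambda$ that is $T_k$-equivalent to:

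> There is a $T_k$-proof of a sentence of the form $\lambda\leftrightarrow\theta^\beta$, and for the least such proof, $\theta(a)$ is false in $L_\beta(a)$.

This statement is $\Delta_1$ in $K_k$, so $\lambda$ is definite. If such a proof existed, then for the least one $T_k$ would prove both $\lambda\leftrightarrow\theta^\beta$ and $\lambda\leftrightarrow\neg\theta^\beta$. This is impossible, as $T_k$ is consistent. ∎

### Proof of the Corollary

Suppose otherwise. Put $D=V_{\omega+1}$, which we identify with $\mathbb R$, and $a=\langle\emptyset,D\rangle$. By Theorem A, for some KP-ordinal $\beta$ and some $\theta$,
$$\mathrm{ZFC}\vdash\mathrm{AD}^{L(\mathbb R)}\leftrightarrow L_\beta(a)\models\theta(a).$$

Work in $\mathrm{ZFC}+\mathrm{AD}^{L(\mathbb R)}$. We use two facts. First, $\omega_1$ is measurable in $L(\mathbb R)$ (Solovay; see [Ka, §28]). Second, every relation on reals that is $\Sigma_1$-definable in $L(\mathbb R)$ from $\mathbb R$ and a real has a uniformization in $L(\mathbb R)$ [MS]. This covers all relations in $L_{\omega_1}(\mathbb R)$.

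Since $\beta$ is countable, $L_{\omega_1}(\mathbb R)$ contains a surjection $e:\mathbb R\to L_\beta(a)$ and the pullback under $e$ of the satisfaction relation. So $L(\mathbb R)$ contains a sequence $(F_i)_{i<\omega}$ of finitary functions on $\mathbb R$ that includes:

- Skolem functions for $L_\beta(a)$, acting on $e$-codes;
- constants coding the sets $L_\gamma(a)$ for $\gamma<\beta$;
- a function sending each real to a code for it, and one sending each code of a real to that real.

Let $N=L[F]$, where $F=\{\langle i,\vec x,m\rangle:m\in F_i(\vec x)\}$. This is an inner model of $L(\mathbb R)$ that satisfies ZFC and is closed under every $F_i$. Thus $e[\mathbb R\cap N]$ is an elementary submodel of $L_\beta(a)$ whose reals are exactly those of $N$. By condensation it collapses to $L_\beta(\langle\emptyset,D\cap N\rangle)$.

The ordinal $\omega_1$ is inaccessible in $N$. So $V_{\omega_1}\cap N$ is a set model of ZFC that satisfies the right side of the displayed equivalence, and hence $\mathrm{AD}^{L(\mathbb R)}$. Thus $\mathrm{ZFC}+\mathrm{AD}^{L(\mathbb R)}$ proves its own consistency, contradicting Gödel's theorem. ∎

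### Proof of Theorem B

Write $\theta$ using $\neg,\wedge,\exists$. In its relativization, express each quantifier $\exists y\in L(a)$ as $\exists\alpha\,\exists y\in L_\alpha(a)$. The sets $L_\alpha(a)$ exist in SCS by Lemma 1. By induction on $\theta$, using BOS for sets and $\mathsf O$, the resulting formula is definite in $T_k+\mathsf O$.

Conversely, let $\varphi(A)$ be definite in $T_k[\mathrm{ZFC}]+\mathsf O$. Argue in ZFC, and let $G\subseteq\mathbb P_a$ be generic over $V$. By Lemma 5, the models $V$, $V[G]$ and $L(a)[G]$ satisfy ZFC and have the same $V_{\omega+k}$. Two applications of Proposition 4(iii) inside $V[G]$ give
$$V\models\varphi(A)\iff V[G]\models\varphi(A)\iff L(a)[G]\models\varphi(A).$$
This holds for every generic $G$. So $\varphi(A)$ is equivalent to $L(a)\models$ "$\mathbb P_a$ forces $\varphi(\check A)$". ∎

## 5. Large cardinals: proof of Theorem C

In this section $D=V_{\omega+1}$. By Proposition 4(ii), $\mathrm{Def}_Z(T[Z])$ consists of the formulas that are $Z$-provably $\Delta_1$ in the parameter $D$.

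An **iterable structure above $x$** is a triple $(N,U,\kappa)$ such that:

- $N$ is a transitive model of ZFC without Power Set, and $x\in H(\kappa)^N$;
- $U$ is a weakly amenable normal $N$-ultrafilter on $\kappa$;
- all iterated ultrapowers $N_\xi$ are well-founded.

The iteration maps fix $x$, and the images $\kappa_\xi$ of $\kappa$ are unbounded in the ordinals.

By the theorem of Gaifman and Kunen, all iterates are well-founded once the first $\omega_1$ are [Ka, §19]. Also, "$\gamma\ge\omega_1$" is $\Sigma_1(D)$: it says that each well-ordering of $\omega$ in $D$ is isomorphic to an ordinal below $\gamma$. Hence **being an iterable structure above $x$ is $\Sigma_1(D)$**.

This use of iterability is familiar from work on $\Sigma_1(\omega_1)$-definability [LSS]. A related stretching argument underlies M. Stanley's theorem on satisfaction in outer models; see [FH].

### Part 1

Suppose $Z$ proves that all sets of ordinals have sharps. By Theorem B with $k=0$, it suffices to show that "$L(x)\models\theta(x)$" is $\Delta_1(D)$.

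The sharp of a set of ordinals coding $\mathrm{tc}\{x\}$ provides an iterable structure above $x$. For any such structure, the map $N_\xi\to N_\zeta$ fixes $L_{\kappa_\xi}(x)$ pointwise and sends it to $L_{\kappa_\zeta}(x)$. These sets therefore form an elementary chain with union $L(x)$. So $L(x)\models\theta(x)$ if and only if some iterable structure $(N,U,\kappa)$ above $x$ has $L_\kappa(x)\models\theta(x)$. This is $\Sigma_1(D)$, and the same applies to $\neg\theta$.

Conversely, work in a model of $Z$ in which some $q\subseteq\lambda$ has no sharp, where $\lambda$ is an infinite cardinal. We use Jensen's covering theorem [Je, Ch. 18] in its standard relativized form: every countable set of ordinals is contained in a set in $L[q]$ of size at most $\lambda^+$.

Choose $\mu>\lambda$ of cofinality $\omega$ with $|V_\mu|=\mu$, and a bijection $f:\mu\to V_\mu$. Then $L(f)$ contains $q$ and $D$.

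*Every countable $Y\subseteq\mu$ lies in $L(f)$.* Cover $Y$ by some $Y'\in L[q]$ of order type less than $\mu$. The preimage of $Y$ under the increasing enumeration of $Y'$ lies in $V_\mu\subseteq L(f)$. So $Y\in L(f)$.

Every subset of $\mu$ is a union of countably many members of $V_\mu$, and so equals $\bigcup f[Y]$ for a countable $Y\subseteq\mu$. Hence $\mathcal P(\mu)\subseteq L(f)$, and so $H(\mu^+)\subseteq L(f)$. Since $H(\mu^+)\prec_{\Sigma_1}V$, all $\Sigma_1$ formulas with parameters in $H(\mu^+)$ are absolute between $L(f)$ and $V$.

Let $\theta(y)$ say that the $\Sigma_1$ formula with Gödel number $y_1$ is false of $(y,V_{\omega+1})$. By Theorem B, "$L(y)\models\theta(y)$" belongs to $\mathrm{Def}_Z(\mathrm{SCS}+\mathsf O)$. Suppose it were equivalent to a $\Sigma_1$ formula $\sigma(y,D)$, with Gödel number $n$. For $y=\langle f,n\rangle$ we have $L(y)=L(f)$, and so
$$\sigma(y,D)\iff L(y)\models\theta(y)\iff L(y)\models\neg\sigma(y,D)\iff\neg\sigma(y,D).$$
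This contradiction shows that the formula is not in $\mathrm{Def}_Z(T[Z])$. ∎

### Part 2

We show in $Z$ that the $\Sigma_1(D)$ formulas are closed under $\forall\alpha\in\mathrm{Ord}$. Let $\sigma(\alpha,p)$ be $\Sigma_1$, with $D$ absorbed into the parameter $p$. We claim that
$$\forall\alpha\,\sigma(\alpha,p)\iff\text{some iterable }(N,U,\kappa)\text{ above }p\text{ has }N\models\forall\alpha<\kappa\ \sigma(\alpha,p).$$

For the forward direction, take a measurable $\kappa$ with $p\in V_\kappa$, a normal measure $U$ on $\kappa$, and $N=H(\kappa^+)\prec_{\Sigma_1}V$. For the converse, each iterate $N_\xi$ satisfies $\forall\alpha<\kappa_\xi\ \sigma(\alpha,p)$. The $\kappa_\xi$ are unbounded and $\sigma$ is upward absolute, so the claim follows.

Now let $\varphi$ be definite in $T[Z]+\mathsf O$. Apply Lemma 3 in Mode III with $W=V$. By the Remark after that lemma, no extra relations are needed. So a $\Sigma_1(D)$ class $X$ realizes $\varphi\vee\neg\varphi$. Then $\varphi$ is equivalent to $\exists b\in X\,(b_0=0)$, and $\neg\varphi$ to $\exists b\in X\,(b_0=1)$. Hence $\varphi\in\mathrm{Def}_Z(T[Z])$. ∎

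### Part 3

We use two theorems of Woodin.

- **$\Sigma^2_1$ absoluteness** [La, §3.2]. Assume a proper class of measurable Woodin cardinals. A $\Sigma^2_1$ statement with real parameters that holds in some set-generic extension holds in every set-generic extension satisfying CH.
- **Tree production** [St, §4]. Let $\delta$ be Woodin. Suppose the truth of $\varphi(x)$, for $x$ a real in any set-generic extension, is unchanged by further set forcing. Suppose also that $M$ and $V[G]$ agree about $\varphi$ on reals whenever $j:V\to M\subseteq V[G]$ is the embedding given by the countable stationary tower $\mathbb Q_{<\delta}$. Then $\{x\in\mathbb R:\varphi(x)\}$ is $\kappa$-universally Baire for all $\kappa<\delta$.

Let $\varphi(x)$ be definite in $T[Z]+\mathsf O$. By Part 2 there are $\Sigma_1(D)$ formulas $\sigma,\tau$ that are $Z$-equivalent to $\varphi$ and $\neg\varphi$. For real $x$ these are ZFC-equivalent to $\Sigma^2_1$ formulas: a witness can be found in a transitive set of size continuum, and such a set is coded by a relation on $\mathbb R$. What remains is the known argument, due to Woodin, for provably $\Delta^2_1$ properties.

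Suppose $V\models\tau(x)$ and some generic extension satisfies $\sigma(x)$. Let $h\subseteq\mathrm{Col}(\omega_1,\mathbb R)$ be generic. Then $V[h]$ satisfies CH, and so it satisfies $\sigma(x)$. It has the same $D$ as $V$, so it also satisfies $\tau(x)$. This contradicts $V[h]\models Z$. The argument is symmetric in $\sigma$ and $\tau$, and it applies inside every generic extension. So $\varphi(x)$ is invariant under set forcing.

For the stationary tower embedding, $M$ and $V[G]$ satisfy $Z$ and have the same reals. Both $\sigma$ and $\tau$ are therefore upward absolute from $M$ to $V[G]$, and the two models agree about $\varphi$. Tree production at arbitrarily large Woodin cardinals completes the proof. ∎

**Remark.** Let $M$ be a model of ZFC with a proper class of measurable Woodin cardinals. Let $Z$ be the set of sentences true in all its set-generic extensions. Then Part 3 applies to $Z$. Conversely, a sentence that no set forcing over $M$ can change is decided by $Z$. So the sentences in $\mathrm{Def}_Z(T[Z]+\mathsf O)$ are *exactly* those that are generically absolute over $M$.

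## 6. Definite totalities: proof of Theorem D

If $C$ is provably a set, then $\mathrm{BOS}(C)$ follows from BOS for sets.

Conversely, suppose $S\vdash\mathrm{BOS}(C)$, and let $K$ be the classical partner of $S$. Applying the scheme to $x\ne y$ shows that $y\in C$ is definite. So we may assume that $C$ is given by a $\Sigma_1$ formula that is $\Delta_1$ in $K$.

Applying the scheme to $x\in y$ shows that $C\subseteq y$ is definite. The formula $y\subseteq C$ is definite by BOS for sets. By Proposition 4 there is thus a $\Sigma_1$ formula $\sigma(y)$, which is $\Delta_1$ in $K$, such that both $S$ and $K$ prove
$$\sigma(y)\leftrightarrow\forall x\,(x\in y\leftrightarrow x\in C).$$
By Lemma 1 it suffices to show that $K\vdash\exists y\,\sigma(y)$.

**Claim.** *Suppose $N\models K$ is the union of an increasing hierarchy of sets $(N_\alpha)_{\alpha\in\mathrm{Ord}}$ that is definable in $N$ with parameters. Suppose KP still holds when the graph of the hierarchy is added as a relation symbol. Then $C$ is a set in $N$.*

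*Proof.* Add that relation symbol, and constants for the parameters. Let $\Gamma'$ consist of all almost negative sentences true in the expansion. Then $K_{\Gamma'}$ is the complete theory of the expansion. In $S_{\Gamma'}$, the new relation is equivalent to its definition written in negative form. So $S_{\Gamma'}$ proves $\mathrm{BOS}(C)$ for all formulas of the new language.

Let $h(x)$ be the least $\alpha$ with $x\in N_\alpha$. If $h$ is bounded on $C$, then $C$ is a set by $\Delta_1$-separation. Suppose it is unbounded.

Using the universal relation of the new language, write $0\in p\cdot p$ as $\exists w\,\eta(p,w)$ with $\eta\in\Delta_0$. Let $\chi(x,p)$ be a $\Sigma_1$ form of the $\Delta_1$ statement $\forall w\in N_{h(x)}\,\neg\eta(p,w)$. By Proposition 4(ii), $\chi$ is definite in $S_{\Gamma'}$. By $\mathrm{BOS}(C)$, so is $\forall x\in C\,\chi(x,p)$.

This last formula is almost negative. By Proposition 4(i) and (ii), it is therefore equivalent in $N$ to a $\Sigma_1$ formula $\rho(p)$. Since $h$ is unbounded on $C$, it is also equivalent to $0\notin p\cdot p$. For $e=\Lambda p.\{0:\rho(p)\}$ we obtain $0\in e\cdot e\leftrightarrow0\notin e\cdot e$, a contradiction. ∎

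If $S=T_k[Z]$, the Claim applies to every model of $K$, with $N_\alpha=V_\alpha$. This finishes that case.

Now let $S=T_k$. Let $M\models K_k$ be countable, and put $a=\langle\emptyset,D\rangle$ and $W=L(a)^M$. Take $G_1\subseteq\mathbb P_a$ generic over $M$, and $G_2\subseteq\mathbb P_a$ generic over $W[G_1]$. By Lemma 5 and $(*)$, the models $W[G_1]$, $W[G_2]$ and $W[G_1][G_2]$ all satisfy $K_k$.

The Claim applies to $W[G_i]$: let $N_\alpha$ be the set of values of the names in $L_\alpha(a)$. This hierarchy is $\Sigma$-definable from $a$ and $G_i$. So there are $c_i\in W[G_i]$ with $W[G_i]\models\sigma(c_i)$. Both satisfy $\sigma$ in $W[G_1][G_2]$, and hence $c_1=c_2$.

Finally, $W[G_1]\cap W[G_2]=W$, by Solovay's mutual genericity argument. Indeed, let $c$ lie in the intersection. By $\in$-induction in $W[G_1][G_2]$ and collection, we may assume $c\subseteq L_\gamma(a)$ for some $\gamma$. Let $\dot c\in W$ name $c$ with respect to $G_2$. Some $q\in G_2$ forces $\dot c=\check c$ over $W[G_1]$. Atomic forcing is absolute, so
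$$c=\{y\in L_\gamma(a):q\Vdash\check y\in\dot c\}\in W.$$

Thus $c_1\in L(a)^M$, and Lemma 6 gives $M\models\sigma(c_1)$. By completeness, $K_k\vdash\exists y\,\sigma(y)$. ∎

## References

- [Ba] J. Barwise, *Admissible Sets and Structures*, Springer, 1975.
- [CR] J. Cook and M. Rathjen, *Classifying the provably total set functions of KP and KP(P)*, arXiv:1610.02194.
- [F1] S. Feferman, *On the strength of some semi-constructive theories*, in *Logic, Construction, Computation*, Ontos, 2012, 201–225.
- [F2] S. Feferman, *Is the continuum hypothesis a definite mathematical problem?*, EFI lecture, Harvard, 2011.
- [FH] S.-D. Friedman and R. Honzik, *Definability of satisfaction in outer models*, J. Symbolic Logic 81 (2016).
- [J] G. Jäger, *Zur Beweistheorie der Kripke-Platek-Mengenlehre über den natürlichen Zahlen*, Arch. Math. Logik Grundlagenforsch. 22 (1982).
- [Je] T. Jech, *Set Theory*, 3rd ed., Springer, 2003.
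- [Ka] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.
- [La] P. Larson, *The Stationary Tower*, AMS, 2004.
- [LSS] P. Lücke, R. Schindler and P. Schlicht, *$\Sigma_1(\kappa)$-definable subsets of $\mathrm H(\kappa^+)$*, arXiv:1710.09766.
- [Ma] A. R. D. Mathias, *Provident sets and rudimentary set forcing*, Fund. Math. 230 (2015).
- [MS] D. A. Martin and J. R. Steel, *The extent of scales in $L(\mathbb R)$*, in *Cabal Seminar 79–81*, Springer, 1983.
- [R1] M. Rathjen, *Indefiniteness in semi-intuitionistic set theories: on a conjecture of Feferman*, J. Symbolic Logic 81 (2016), 742–754.
- [R2] M. Rathjen, *The scope of Feferman's semi-intuitionistic set theories and his second conjecture*, Indag. Math. 30 (2019), 500–525.
- [R3] M. Rathjen, *From the weak to the strong existence property*, Ann. Pure Appl. Logic 163 (2012), 1400–1418.
- [St] J. R. Steel, *The derived model theorem*, in *Logic Colloquium 2006*, Cambridge University Press, 2009.
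- [Th] L. Tharp, *A quasi-intuitionistic set theory*, J. Symbolic Logic 36 (1971), 456–460.
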